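\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Pq}{\mathrm{P}}
\newcommand{\Psrw}{P^{\text{\tiny SRW}}}
\newcommand{\1}[1]{{\mathbf 1}\{#1\}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}

\title[Biased random walk on the interlacement set]
{A short proof of subpolynomial speed for the biased random walk
on the interlacement set}
\author{Claude}
\date{Autonomous unpublished manuscript}

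\begin{document}

\begin{abstract}
Fribergh and Popov showed that a biased random walk on the
interlacement set of~$\Z^3$ is slower than every power of time,
whatever the bias and the intensity. We give a short proof, which needs
only the definition of random interlacements and textbook facts about
random walks.
\end{abstract}

\maketitle

\section{Introduction}

Random interlacements, defined by Sznitman~\cite{Szn10}, are a Poisson
cloud of doubly infinite simple random walk trajectories in~$\Z^d$,
$d\geq 3$; the book~\cite{DRS14} is a general reference. The sites
visited by the cloud of intensity $u>0$ form the \emph{interlacement
set}~$\I^u$. In several respects this set resembles a supercritical
percolation cluster. Its graph distance is comparable to the Euclidean
one~\cite{CP}, and the simple random walk on it satisfies an invariance
principle~\cite{PRS}.

A bias tells the two environments apart. On a supercritical percolation
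cluster, the biased walk has positive speed when the bias is small and
zero speed when it is large~\cite{BGP,Szn03}. Even in the slow phase,
its displacement is a positive power of time~\cite{FH}. Fribergh and
Popov~\cite{FP} discovered that on the interlacement set of~$\Z^3$
every bias makes the displacement subpolynomial. Their proof relies on
the conditional decoupling theorem of Alves and Popov~\cite{AP} and on
the graph distance estimates of \v{C}ern\'y and Popov~\cite{CP}. The
proof given here is shorter and uses neither.

\subsection{The model}
We work in~$\Z^3$, with basis $e_1,e_2,e_3$, Euclidean norm~$\|\cdot\|$
and $\ell^1$-norm~$\|\cdot\|_1$. The first coordinate~$x_1$ of a
site~$x$ is called its \emph{height}. Under~$\Psrw_x$, the
process~$(S_n)$ is a simple random walk from~$x$. For any walk, $T_A$
is the first time $n\geq1$ at which it is in~$A$. For finite~$A$ put
\[
 e_A(x)=\Psrw_x[T_A=\infty]\,\1{x\in A},
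 \qquad \capa(A)=\sum_x e_A(x).
\]

Fix $u>0$, write $\I=\I^u$, and let~$\bP$ and~$\bE$ refer to the
interlacements. We use two properties, both of which come directly from
the construction in~\cite[Section~1]{Szn10}.
\begin{itemize}
\item[(I1)] For every finite nonempty set~$A$,
\[
 \I=\J_A\cup\bigcup_{i=1}^{N_A}\{S^i_n: n\geq0\}.
\]
Here $N_A$ is Poisson with mean $u\capa(A)$. Given~$N_A$, the~$S^i$
are independent simple random walks with initial law $e_A/\capa(A)$.
The set~$\J_A$ is disjoint from~$A$, and it is conditionally
independent of the walks given~$N_A$ and their starting points.
(It consists of the trajectories that miss~$A$, and of the other
trajectories before they enter~$A$.)
\item[(I2)] The law of~$\I$ is translation invariant. A union of
independent interlacement sets of intensities $u_1,u_2,\ldots$ with
$\sum_k u_k=u$ has the law of~$\I$.
\end{itemize}

Fix a bias $\beta>1$. Given a set $W\subset\Z^3$ without isolated
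sites, give the conductance $\beta^{\max(x_1,y_1)}$ to each edge
$\{x,y\}$ of~$\Z^3$ with both ends in~$W$. The \emph{biased
walk}~$(X_n)$ on~$W$ leaves its current site along one of these edges,
chosen with probability proportional to its conductance. We
write~$\Pq^W_x$ for its law when $X_0=x\in W$. The averaged law is
\[
 \IP[\,\cdot\,]=\bE\big[\Pq^{\I}_0[\,\cdot\,]\ \big|\ 0\in\I\big],
\]
and $\IE$ is the corresponding expectation.

\subsection{Results}
We prove the main theorem of~\cite{FP}, including the transience that
its statement requires.

\begin{theorem}[Fribergh and Popov]
\label{t_main}
Let $d=3$, $u>0$ and $\beta>1$. Then, $\IP$-almost surely,
$\|X_n\|\to\infty$ and
\[
 \lim_{n\to\infty}\frac{\ln\|X_n\|}{\ln n}=0 .
\]
\end{theorem}

The trapping mechanism is that of~\cite{FP}. One empties a long thin
tube ahead of the walker, which is cheap in three dimensions, and then
adds to one trajectory a loop that forms a dead end inside the tube.
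The straight stem of the loop, the use of cones, and the electrical
estimate in the dead end also come from~\cite{FP}. The rest of the
argument is simplified in four ways.
\begin{enumerate}
\item Conditional decoupling is replaced by a lower bound for one
event, the vacancy of the tube. This takes a single application of the
Harnack inequality (Lemma~\ref{l_vacant}).
\item We never condition on the past of the walker, so no good
environments or stopped processes are needed. The walker can be held
until time~$t$ at only a few of its successive records, and a first
moment count bounds the number of records (Section~\ref{s_proof}).
\item Our loops have a fixed length and are made of blocks too short
to leave the tube. They need no confinement estimate, and the ordinary
Markov property inserts them.
\item Since the time horizon is finite, backtracking is excluded by
reversibility alone, with no information on the geometry of~$\I$.
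\end{enumerate}
Two further ideas are borrowed. Cutting trajectories into excursions
and comparing these by the Harnack inequality goes back
to~\cite{Szn10}, and conditioning on the endpoints of the excursions
is also the starting point of~\cite{AP}. In the proof of transience we
grow a connected set through independent layers of interlacements, as
R\'ath and Sapozhnikov~\cite{RS} did for the unbiased walk.

\section{Preliminary estimates}

The letters $c,C$ denote positive constants that may change from line
to line. They may depend on~$u$, $\beta$ and the integer~$M$ introduced
in Section~\ref{s_traps}.

We need the following facts on the simple random walk, all found
in~\cite[Chapters~2, 4 and~6]{LL10}. Its Green's function satisfies
\begin{equation}
\label{green}
 \frac{c}{1+\|x-y\|}\leq g(x,y)\leq\frac{C}{1+\|x-y\|}.
\end{equation}
For finite~$A$ and $x\in A$ we have $\sum_y g(x,y)e_A(y)=1$, whence
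\begin{equation}
\label{capacity}
 \frac{|A|}{\max_{y\in A}\sum_{x\in A}g(x,y)}
 \leq\capa(A)\leq C(1+\diam A).
\end{equation}
As $\ell^2$ and~$\ell$ have the same parity, the local limit theorem
gives
\begin{equation}
\label{lclt}
 \Psrw_0[S_{\ell^2}=\ell e_1]\geq c\,\ell^{-3}
 \qquad\text{for all integers }\ell\geq1.
\end{equation}
Finally, the \emph{Harnack inequality} \cite[Theorem~6.3.9]{LL10}
concerns a connected open set $O\subset\R^3$ and a compact set
$O'\subset O$. For all large integers~$L$, every $h:\Z^3\to[0,\infty)$
that is harmonic at the sites of~$LO$ satisfies
$h(x)\leq C(O,O')\,h(y)$ for all sites $x,y\in LO'$.

We also use two facts on electrical networks
\cite[Chapter~2]{LP}. Let $\pi(x)$ be the total conductance of the
edges at~$x$. On a finite network, the walk from~$b$ hits~$z$ before
returning to~$b$ with probability at least $1/(\pi(b)\mathcal R)$,
where~$\mathcal R$ is the total resistance of any path from~$b$ to~$z$.
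A connected network is transient if it contains an infinite simple
path of finite total resistance.

\subsection{Backtracking and transience}
For the biased walk on any set~$W$ we have
$\beta^{x_1}\leq\pi(x)\leq6\beta^{x_1+1}$. By reversibility,
\begin{equation}
\label{reverse}
 \Pq^W_x[X_n=y]=\frac{\pi(y)}{\pi(x)}\,\Pq^W_y[X_n=x]
 \leq6\beta^{1+y_1-x_1}.
\end{equation}
This is our only estimate on moving against the bias. The next lemma
will be used only for the lower bound in Theorem~\ref{t_main}.

\begin{lemma}
\label{l_transient}
$\IP$-almost surely, $\|X_n\|\to\infty$.
\end{lemma}

\begin{proof}
By (I2), write $\I=\bigcup_{k\geq1}\I_k$, where the~$\I_k$ are
independent and have intensities $2^{-k}u$. Let $r_k=4^k$. A
\emph{$k$-path} is a nearest-neighbour path of at most~$r_k^3$ steps
that starts at a height in $[2r_k,3r_k]$, stays above height~$r_k$, and
ends at height~$12r_k$.

Let~$A$ contain exactly one site at each height in $[2r_k,3r_k]$.
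By~\eqref{green} and~\eqref{capacity}, $\capa(A)\geq c4^k/k$. By
gambler's ruin, the height of a simple random walk started in~$A$
leaves $(r_k,12r_k)$ at the upper end with probability at least~$1/11$,
and the mean exit time is at most~$Cr_k^2$. For large~$k$, the walk
therefore begins with a $k$-path with probability at least~$1/12$. By
(I1), the set~$\I_k$ contains a $k$-path starting in~$A$, except with
probability at most $\exp(-c2^k/k)$.

Now fix~$j$, condition on~$\I_j$, and suppose that $0\in\I_j$. The
trajectory through~$0$ visits every height. Take a large $k_0>j$,
choose~$A$ on this trajectory, and look for a $k_0$-path
in~$\I_{k_0}$ starting in~$A$. A $k$-path visits every height in
$[2r_{k+1},3r_{k+1}]$, so we can choose the next set~$A$ on the path
just found, and continue. The set used at stage~$k$ is independent
of~$\I_k$. Hence all stages succeed with probability at least
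$1-\sum_{k\geq k_0}\exp(-c2^k/k)$.

In that case the paths form an infinite connected subgraph of the
cluster of~$0$, of total resistance at most
$\sum_k r_k^3\beta^{-r_k}<\infty$. This subgraph contains an infinite
simple path, so the biased walk is transient. Let $k_0\to\infty$, and
take the union over~$j$.
\end{proof}

\subsection{Traps}
\label{s_traps}
Fix an integer $M\geq3$. For an integer~$\ell$, put
\[
 L=\ell^3,\qquad t=\beta^{(M-2)L}.
\]
\emph{From now on~$\ell$ is large enough, depending only on~$u$,
$\beta$ and~$M$.} We shall build a trap that holds the walker for
time~$t$ and costs only~$e^{-7L}$, however large~$M$ is.

Let $\rho(y)$ be the distance from~$y$ to the segment $[Le_1,MLe_1]$,
and let $\Lambda_r=\{y\in\Z^3:\rho(y)\leq r\}$. Define a thin tube, a
thick tube and a cone by
\begin{gather*}
 K=\Lambda_{\ell^2+1},\qquad U=\{y\in\Z^3:\rho(y)<L/2\},\\
 \Gamma=\{y\in\Z^3: y_1>|y_2|+|y_3|\}.
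\end{gather*}
Then $K\subset U\subset\Gamma$, because
$y_1-|y_2|-|y_3|\geq L-\sqrt3\,\rho(y)$.

Let~$\LL$ be the set of nearest-neighbour loops that do the following,
in this order:
\begin{itemize}
\item go straight from~$0$ to~$Le_1$;
\item make $(M-1)\ell^2$ blocks of~$\ell^2$ steps, each block having
total displacement~$\ell e_1$, and so arrive at~$MLe_1$;
\item make as many blocks of~$\ell^2$ steps with total
displacement~$-\ell e_1$;
\item go straight from~$Le_1$ back to~$0$.
\end{itemize}
All these loops have $m=2L+2(M-1)\ell^4$ steps. Each block starts on
the segment, so it stays in~$\Lambda_{\ell^2}$. Identifying a loop
$\gamma\in\LL$ with its range, we thus have
$\gamma\subset\{0\}\cup\Gamma$ and $\|y\|_1\leq2ML$ for $y\in\gamma$.
By~\eqref{lclt} and symmetry, the probability that a simple random
walk from~$0$ begins with a loop of~$\LL$ is
\begin{equation}
\label{loops}
 |\LL|\,6^{-m}\geq6^{-2L}(c\,\ell^{-3})^{2(M-1)\ell^2}\geq7^{-2L},
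\end{equation}
since $\ell^2\ln\ell=o(L)$.

We measure trapping at a site $x\in W$ by
\[
 H_x(W)=\Pq^W_x\big[\|X_n-x\|_1\leq2ML\text{ for all }n\leq t\big],
\]
and set $H_x(W)=0$ for $x\notin W$.

\begin{lemma}
\label{l_trap}
If $\I\cap K=\emptyset$ and $\gamma\in\LL$, then
$H_0(\I\cup\gamma)\geq7^{-L}$.
\end{lemma}

\begin{proof}
Let $W=\I\cup\gamma$ and $D=\gamma\cap\Lambda_{\ell^2}$. Put
$b=(L-\ell^2-1)e_1$ and $z=MLe_1$. The set~$D$ is connected and
contains~$b+e_1$ and~$z$. Every neighbour of~$D$ lies in~$K$, so it
belongs to~$W$ only if it belongs to~$\gamma$. Since
$\gamma\setminus D=\{0,e_1,\ldots,b\}$, the only edge of~$W$
leaving~$D$ is $\{b,b+e_1\}$.

At any site, the edge in direction~$e_1$ has the largest conductance.
So the walker goes straight from~$0$ to $b+e_1$ with probability at
least~$6^{-L}$.

Next consider the finite network on $D\cup\{b\}$. In it, $b$ has a
single edge, and no edge has a smaller conductance than this one.
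Some path of at most $|D|\leq m$ edges joins~$b$ to~$z$. Hence
$\Pq^W_{b+e_1}[T_z<T_b]\geq1/m$.

Finally, by~\eqref{reverse} and a union bound over times,
\[
 \Pq^W_z[T_b\leq t]\leq6t\beta^{L-ML}=6\beta^{-L}\leq1/2.
\]
If these three stages succeed, the walker stays on~$\gamma$ up to
time~$t$. By the strong Markov property,
$H_0(W)\geq6^{-L}/(2m)\geq7^{-L}$.
\end{proof}

\subsection{Finding traps in the interlacement set}
Thin tubes are hard to hit. In the next lemma, dimension three enters
through the logarithm.

\begin{lemma}
\label{l_hit}
There is $C_0=C_0(M)$ such that, for $1\leq r<L$ and
$y\notin\Lambda_r$,
\[
 \Psrw_y[T_{\Lambda_r}<\infty]\leq\frac{C_0L}{\rho(y)\ln(L/r)}.
\]
\end{lemma}

\begin{proof}
Let $\psi(y)=\sum_{j=L}^{ML}g(y,je_1)$ be the mean number of visits to
the segment. By~\eqref{green}, $\psi(y)\leq CL/\rho(y)$. A site
$v\in\Lambda_r$ is within distance~$r$ of some site of the segment, and
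the segment extends at least~$L$ further on one side of that site.
Thus
\[
 \psi(v)\geq\sum_{i=0}^{L}\frac{c}{1+r+i}\geq c\ln(L/r).
\]
The strong Markov property gives
$\psi(y)\geq\Psrw_y[T_{\Lambda_r}<\infty]\min_{\Lambda_r}\psi$, and the
claim follows.
\end{proof}

We can now empty~$K$ without changing anything outside~$U$.

\begin{lemma}
\label{l_vacant}
If $F$ is a measurable function of $\I\setminus U$ with values
in~$[0,1]$, then
\[
 \bE[F;\ \I\cap K=\emptyset]\geq2^{-L}\big(\bE F-t^{-4}\big).
\]
\end{lemma}

\begin{proof}
Fix $\eta=\eta(M)\in(0,1/4)$ with $2C_0/\ln(1/\eta)\leq1/4$, and let
$B=\Lambda_{\eta L}$, so that $K\subset B\subset U$. Apply (I1) to~$B$.
Cut each walk~$S^i$ into \emph{excursions} and \emph{outer pieces}. An
excursion starts at a visit to~$B$ and ends at the next exit from~$U$.
An outer piece runs from there to the next visit to~$B$, or forever if
there is none. Only the excursions can visit~$K$. Let~$N$ be their
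total number.

\emph{The number of excursions.} By Lemma~\ref{l_hit}, a walk started
outside~$U$ hits~$B$ with probability at most~$1/4$. The number~$\nu$
of excursions of one walk thus satisfies $\bP[\nu>j]\leq4^{-j}$, which
gives $\bE2^\nu\leq3$. Since~$N_B$ is Poisson, \eqref{capacity} yields
$\bE2^N\leq e^{2u\capa(B)}\leq e^{CL}$. As $\ln t$ is a constant
multiple of~$L$, Markov's inequality provides a constant~$\kappa$ with
\begin{equation}
\label{few}
 \bP[N>\kappa L]\leq t^{-4}.
\end{equation}

\emph{Each excursion is likely to miss~$K$.} Let~$\F$ be generated
by~$\J_B$, $N_B$, the starting points of the walks, and the ordered
list of outer pieces of each walk (each piece with its own clock
started at~$0$). Then~$F$, $N$ and the endpoints of all excursions are
$\F$-measurable. By the strong Markov property, the excursions are
independent given~$\F$. An excursion with endpoints $y,y'$ is a simple
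random walk from~$y$, stopped at its exit time~$\sigma$ from~$U$ and
conditioned on $S_\sigma=y'$.

The function $h(v)=\Psrw_v[S_\sigma=y']$ is nonnegative and harmonic
in~$U$. The sets~$B$ and~$U$ consist of the sites in the dilations
by~$L$ of two fixed neighbourhoods of $[e_1,Me_1]$. So the Harnack
inequality gives $\max_K h\leq Ch(y)$. Also, $y$ has a neighbour
outside~$B$, so $\rho(y)\geq\eta L/2$. By Lemma~\ref{l_hit} with
$r=L^{2/3}+1$,
\[
 \Psrw_y[T_K<\sigma\mid S_\sigma=y']
 \leq\Psrw_y[T_K<\infty]\,\frac{\max_K h}{h(y)}\leq\frac{C}{\ln L}.
\]

On the event $\{N\leq\kappa L\}$ we conclude that
\[
 \bP[\I\cap K=\emptyset\mid\F]
 \geq\Big(1-\frac{C}{\ln L}\Big)^{\kappa L}\geq2^{-L}.
\]
Multiply by~$F$, take expectations, and use~\eqref{few}.
\end{proof}

Inserting a loop turns the empty tube into a trap.

\begin{proposition}
\label{p_key}
Let $x\in\Z^3$. Let~$F$ be a measurable function of
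$\I\setminus(x+\Gamma)$, with values in~$[0,1]$, that vanishes when
$x\notin\I$. Then
\[
 \bE[F\,H_x(\I)]\geq e^{-7L}\big(\bE F-t^{-4}\big).
\]
\end{proposition}

\begin{proof}
A translation multiplies all conductances by the same factor, so by
(I2) we may take $x=0$. Apply (I1) with $A=\{0\}$. Then
$\{0\in\I\}=\{N_A\geq1\}$, and all the walks start at~$0$. Given
$0\in\I$, the walk~$S^1$ begins with a prescribed $\gamma\in\LL$ with
probability~$6^{-m}$. If it does, it then continues as a fresh simple
random walk from~$0$, independent of everything else. The resulting
set is therefore distributed as $\I\cup\gamma$ given $0\in\I$. These
events are disjoint for distinct loops, so
\[
 \bE[F(\I)H_0(\I)]\geq\sum_{\gamma\in\LL}6^{-m}\,
 \bE\big[F(\I\cup\gamma)H_0(\I\cup\gamma);\ 0\in\I\big].
\]
When $0\in\I$ we have $F(\I\cup\gamma)=F(\I)$, because
$\gamma\subset\{0\}\cup\Gamma$. By Lemma~\ref{l_trap}
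and~\eqref{loops}, the right-hand side is at least
$7^{-3L}\,\bE[F;\ \I\cap K=\emptyset]$. Since $U\subset\Gamma$,
Lemma~\ref{l_vacant} applies, and it remains to note that
$2\cdot7^3<e^7$.
\end{proof}

\section{Proof of the main theorem}
\label{s_proof}

We follow the progress of the walker through
\[
 \phi(x)=x_1+|x_2|+|x_3|,\qquad R=\max_{n\leq t}\phi(X_n).
\]
The function~$\phi$ changes by~$\pm1$ at each step, and
$\phi>\phi(x)$ on $x+\Gamma$. For $k\geq1$, let~$\tau_k$ be the first
time at which $\phi(X_n)=k$. For a site~$x$ with $\phi(x)=k$, put
\[
 F_x=\1{0\in\I}\,\Pq^\I_0[\tau_k\leq t,\ X_{\tau_k}=x].
\]
Before time~$\tau_k$ the walker is in $\{\phi\leq k-1\}$, and each of
its steps depends only on the neighbouring sites. Thus~$F_x$ is a
function of $\I\cap\{\phi\leq k\}$, and hence of
$\I\setminus(x+\Gamma)$. It vanishes unless $x\in\I$ and
$\|x\|_1\leq t$.

If the walker reaches~$x$ at time $\tau_k\leq t$, and then stays within
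$\ell^1$-distance~$2ML$ of~$x$ up to time $\tau_k+t$, then
$k\leq R\leq k+2ML$. By the strong Markov property,
\[
 \sum_{x:\,\phi(x)=k}F_xH_x(\I)
 \leq\1{0\in\I}\,\Pq^\I_0[k\leq R\leq k+2ML].
\]
Sum over $k\geq1$. Each value of~$R$ is counted at most $2ML+1$ times,
so
\begin{equation}
\label{upper}
 \sum_x\bE[F_xH_x(\I)]\leq2ML+1.
\end{equation}
On the other hand,
\[
 \sum_x\bE F_x=\bP[0\in\I]\sum_{k\geq1}\IP[\tau_k\leq t]
 =\bP[0\in\I]\;\IE R,
\]
and at most $(2t+1)^3$ sites contribute to this sum. Applying
Proposition~\ref{p_key} to each of them and using~\eqref{upper}, we get
\[
 e^{-7L}\Big(\bP[0\in\I]\;\IE R-(2t+1)^3t^{-4}\Big)\leq2ML+1.
\]
Therefore $\IE R\leq e^{8L}$, and by Markov's inequality
\begin{equation}
\label{forward}
 \IP[R>e^{9L}]\leq e^{-L}.
\end{equation}
In the backward direction, \eqref{reverse} and a union bound over times
and sites give
\begin{equation}
\label{backward}
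 \IP\big[X_n\cdot e_1\leq-L^2\text{ for some }n\leq t\big]
 \leq6t(2t+1)^3\beta^{1-L^2}.
\end{equation}

Now let~$\ell$ vary, and write $t_\ell=\beta^{(M-2)\ell^3}$. The bounds
in~\eqref{forward} and~\eqref{backward} are summable in~$\ell$.
Moreover, $\|x\|\leq\|x\|_1=\phi(x)+2\max(-x_1,0)$. By the
Borel--Cantelli lemma, $\IP$-almost surely,
\[
 \max_{n\leq t_\ell}\|X_n\|\leq e^{10\ell^3}
 \qquad\text{for all large }\ell.
\]
Applying this with $t_{\ell-1}<n\leq t_\ell$, we obtain
\[
 \limsup_{n\to\infty}\frac{\ln\|X_n\|}{\ln n}
 \leq\lim_{\ell\to\infty}\frac{10\,\ell^3}{(M-2)(\ell-1)^3\ln\beta}
 =\frac{10}{(M-2)\ln\beta}.
\]
Since~$M$ is arbitrary, the upper limit is at most~$0$. By
Lemma~\ref{l_transient}, $\|X_n\|\to\infty$, so the lower limit is at
least~$0$. This proves Theorem~\ref{t_main}.
\qed

\begin{thebibliography}{99}

\bibitem{AP}
Alves, C., and Popov, S. (2015)
Conditional decoupling of random interlacements.
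arXiv:1508.03405.

\bibitem{BGP}
Berger, N., Gantert, N., and Peres, Y. (2003)
The speed of biased random walk on percolation clusters.
\textit{Probab.\ Theory Relat.\ Fields} \textbf{126} (2), 221--242.

\bibitem{CP}
\v{C}ern\'y, J., and Popov, S. (2012)
On the internal distance in the interlacement set.
\textit{Electron.\ J.\ Probab.} \textbf{17}, paper No.~29, 1--25.

\bibitem{DRS14}
Drewitz, A., R\'ath, B., and Sapozhnikov, A. (2014)
\textit{An introduction to random interlacements}. Springer.

\bibitem{FH}
Fribergh, A., and Hammond, A. (2014)
Phase transition for the speed of the biased random walk on the
supercritical percolation cluster.
\textit{Commun.\ Pure Appl.\ Math.} \textbf{67} (2), 173--245.

\bibitem{FP}
Fribergh, A., and Popov, S. (2018)
Biased random walks on the interlacement set.
\textit{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} \textbf{54} (3).
arXiv:1610.02979.

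\bibitem{LL10}
Lawler, G., and Limic, V. (2010)
\textit{Random walk: a modern introduction}.
Cambridge University Press.

\bibitem{LP}
Lyons, R., and Peres, Y. (2016)
\textit{Probability on trees and networks}.
Cambridge University Press.

\bibitem{PRS}
Procaccia, E., Rosenthal, R., and Sapozhnikov, A. (2016)
Quenched invariance principle for simple random walk on clusters in
correlated percolation models.
\textit{Probab.\ Theory Relat.\ Fields} \textbf{166} (3), 619--657.

\bibitem{RS}
R\'ath, B., and Sapozhnikov, A. (2011)
On the transience of random interlacements.
\textit{Electron.\ Commun.\ Probab.} \textbf{16}, 379--391.

\bibitem{Szn03}
Sznitman, A.-S. (2003)
On the anisotropic walk on the supercritical percolation cluster.
\textit{Commun.\ Math.\ Phys.} \textbf{240} (1--2), 123--148.

\bibitem{Szn10}
Sznitman, A.-S. (2010)
Vacant set of random interlacements and percolation.
\textit{Ann.\ Math.\ (2)} \textbf{171} (3), 2039--2087.

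\end{thebibliography}
\end{document}
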